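# A short proof of the Lafitte–Maj theorems on the conductivity operator of a plasma

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lafitte and Maj constructed the conductivity operator of a uniform magnetized relativistic plasma by limiting absorption. They proved that, away from zero frequency, it is a Fourier multiplier whose symbol is continuous, and smooth off the cyclotron thresholds. We give a short self-contained proof. One estimate along particle orbits gives the limiting absorption principle, and integration by parts with one explicit vector field gives the regularity of the symbol. The proof also shows that the multiplier formula holds without a low-frequency cut-off.

## 1. Introduction

We write $\langle y\rangle=(1+|y|^2)^{1/2}$, $t_+=\max(t,0)$ and $\hat E(\omega,k)=\int e^{i\omega t-ik\cdot x}E\,dt\,dx$. The Schwartz space is $\mathcal S$, and $C_b^\infty$ is the space of smooth functions that are bounded together with all their derivatives. We use units in which $c=1$.

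### 1.1 The magnetized relativistic model

Let $u\in\mathbb R^3$ be the normalized momentum, $\gamma=\langle u\rangle$ and $v=u/\gamma$. The background magnetic field $B_0$ is a positive multiple of $e_3$. There are finitely many species, whose index we suppress. Each has a charge $q\ne0$, a mass $m>0$, a signed cyclotron frequency $\Omega=q|B_0|/m$, a background distribution $F\in\mathcal S(\mathbb R^3)$ and a damping function $\nu(u)$.

As in [LM], we assume that $\nu$ is smooth and invariant under rotations about $e_3$, that $\nu$ and its derivatives are polynomially bounded, and that $\gamma\nu\ge\nu_0>0$.

For $E\in\mathcal S(\mathbb R^4)^3$ and $\varepsilon\ge0$, consider

$$
\Big(\partial_t+v\cdot\nabla_x+\frac\Omega\gamma(u\times e_3)\cdot\nabla_u+\varepsilon\nu\Big)g_\varepsilon=-\frac qm\big(\partial_tE-v\times(\nabla\times E)\big)\cdot\nabla F. \tag{1}
$$

The unknown is the time derivative of the perturbed distribution function. The time derivative of the current is

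$$
\mathbb K(g)=\sum_{\rm species}qm^3\int v\,g\,du .
$$

Throughout, we put

$$
\theta=(\omega,k),\qquad \mu=\omega^2-k_3^2,\qquad \rho=(\omega^2+k_3^2)^{1/2}.
$$

**Theorem A.**

**(i)** *For $\varepsilon>0$, equation (1) has exactly one solution $g_\varepsilon$ in $\mathcal S'(\mathbb R^7)$. It lies in $\mathcal S(\mathbb R^7)$, and $\varsigma_\varepsilon E:=\mathbb K(g_\varepsilon)$ lies in $\mathcal S(\mathbb R^4)^3$.*

**(ii)** *As $\varepsilon\to0^+$, we have $g_\varepsilon\to g_0$ and $\varsigma_\varepsilon E\to\varsigma_0E:=\mathbb K(g_0)$, pointwise and in $\mathcal S'$. The limit $g_0$ is independent of $\nu$. It is a smooth solution of (1) with $\varepsilon=0$, tends to zero uniformly as $t\to-\infty$, and satisfies*

$$
|\partial_{t,x}^\alpha\partial_u^\beta g_0|\le C_{\alpha\beta N}(1+t_+)^{|\beta|}\langle u\rangle^{-N}\quad\text{for all }\alpha,\beta,N. \tag{2}
$$

*The linear map $\varsigma_0$ is continuous from $\mathcal S(\mathbb R^4)^3$ to $C_b^\infty(\mathbb R^4)^3$, and hence to $\mathcal S'(\mathbb R^4)^3$.*

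**(iii)** *For $\varepsilon>0$, the operator $\varsigma_\varepsilon$ is a Fourier multiplier with a continuous symbol $\hat\varsigma_\varepsilon$. On $\{\rho>0\}$ these symbols converge locally uniformly, as $\varepsilon\to0^+$, to a continuous function $\hat\varsigma_0$ independent of $\nu$. On this set,*

$$
|\hat\varsigma_\varepsilon(\theta)|\le C\,|\theta|\,\langle k\rangle^2/\rho\qquad\text{uniformly in }\varepsilon\ge0. \tag{3}
$$

*Moreover, $\widehat{\varsigma_0E}=\hat\varsigma_0\hat E$ for every $E\in\mathcal S(\mathbb R^4)^3$.*

**(iv)** *The symbol $\hat\varsigma_0$ is $C^\infty$ on the open set where $\omega^2\ne k_3^2+n^2\Omega^2$ for all $n\in\mathbb Z$ and all species.*

The symbol is given explicitly by (14) below. Part (i) implies that $g_\varepsilon(t_0,\cdot)$ is the only Cauchy datum at time $t_0$ whose damped solution is tempered.

### 1.2 The one-dimensional non-relativistic model

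For $F\in\mathcal S(\mathbb R)$ and $E\in\mathcal S(\mathbb R^2)$, consider

$$
(\partial_t+u\partial_x+\varepsilon)g_\varepsilon=-\frac qmE\,F'(u),\qquad \sigma_\varepsilon E=q\int u\,g_\varepsilon\,du. \tag{4}
$$

Here $u$ is the velocity, $g_\varepsilon$ is the perturbed distribution itself, and $\sigma_\varepsilon E$ is the current. Put $G(u)=uF'(u)$.

**Theorem B.** *Parts (i) and (ii) of Theorem A hold for (4), with $g_\varepsilon$ defined on $\mathbb R^3$ and the scalar function $\sigma_\varepsilon E$ on $\mathbb R^2$ in place of $\varsigma_\varepsilon E$. For every $E\in\mathcal S(\mathbb R^2)$ we have $\widehat{\sigma_0E}=\hat\sigma_0\hat E$, where for $k\neq0$*

$$
\hat\sigma_0(\omega,k)=-\frac{iq^2}{m}\left[\mathrm{p.v.}\!\int\frac{G(u)}{\omega-ku}\,du-\frac{i\pi}{|k|}G\Big(\frac\omega k\Big)\right]. \tag{5}
$$

*This function is smooth on $\{k\ne0\}$ and is bounded by $C/|(\omega,k)|$.*

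### 1.3 Previous results and what is new

The best previous results are those of Lafitte and Maj [LM]. Theorem A covers their Theorems 1.3 and 1.4, together with the properties of the symbol in their Proposition 5.10. Theorem B covers their Theorems 1.1 and 1.2. Their multiplier statements assume that $\hat E$ vanishes on the support of a cut-off $\chi(\omega)$ or $\chi(k)$. These statements follow from ours because then $\hat E=(1-\chi)\hat E$.

Two assertions in [LM] need correction, and we have stated the corrected versions.

- They assert that $g_0\in C_b^\infty$ in all variables, globally in time. This is false for momentum derivatives, as Section 6 shows. Estimate (2) gives their assertion on every half-space $t\le T$, and globally for all derivatives in $(t,x)$.
- Their version of (5) has $k$ in place of $|k|$. The slip occurs in the proof of their Lemma D.2, where $\int(1+k^2t^2)^{-1}dt$ is evaluated as $\pi/k$.

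Also, the introduction of [LM] writes $k^2$ in the threshold condition. We follow their Proposition 5.10, which has $k_3^2$.

To my knowledge, the proof in [LM] is the only previous one. It has two long parts.

1. The damped equation is Fourier transformed and solved in polar coordinates. Smoothness on the axis is recovered by Taylor expansion and by diagonalizing a family of tridiagonal matrices. The result is then identified with the solution along characteristics (their Sections 4 and 5.3 and Appendices C and E).
2. The symbol is written with a factor $1/\sin\pi a$, where $a$ is the resonance function. The resonances are isolated by cut-offs, and this factor is converted to an oscillatory integral with phase $\tan\pi a$. Stationary and non-stationary phase theorems are applied in separate regimes (their Sections 5.2, 5.4 and 6).

The contribution of this paper is a much shorter proof. Lemma 1 replaces the first part and treats both models at once. Lemmas 2 and 3 replace the second. Both follow from the identity

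$$
Ya=a^2-\mu,\qquad\text{where}\quad a=\omega\gamma-k_3u_3,\quad Y=(au-k_3e_3)\cdot\nabla_u .
$$

At a resonance $a=n\Omega$ the right side equals $n^2\Omega^2-\mu$, which explains the thresholds. We use no cut-offs, no stationary phase theorem and no result of [LM].

The argument also gives three improvements.

- The multiplier formulas hold for every Schwartz field. Thus the low-frequency remainders of [LM] are themselves multipliers with locally integrable symbols.
- The bound (3) is explicit. On $|\omega|\ge\omega_0$ it gives $|\hat\varsigma_0|\le C(1+\omega_0^{-1})\langle k\rangle^3$, whereas the exponent in [LM] is unspecified.
- The symbols converge for every admissible $\nu$, and also at points with $\omega=0$, $k_3\ne0$. In [LM] their convergence is proved for constant $\gamma\nu$ and $\omega\neq0$.

**Credit for the tools.** Orbit integrals for the response tensor are classical in plasma physics and go back to Trubnikov; see [M]. The periodicity of the orbits is exploited in [QPD]. Both ideas, and uniqueness by duality, appear in [LM]. Lemma 2 is a form of the classical Klein–Gordon decay estimate. Its proof adapts the regularized integration by parts of [BCD, Chapter 8], and takes the gradient of the phase as a new variable, as in [ABZ]. Lemma 3 is an elementary case of reducing the order of a pole by integration by parts, familiar from period integrals [G]. We prove everything we need from these methods.

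## 2. The transport equation

In this section $y=(t,x,u)\in\mathbb R\times\mathbb R^d\times\mathbb R^d$, the function $\gamma$ is either $1$ or $\langle u\rangle$, and $J$ is a real antisymmetric matrix. The vector field

$$
L=\gamma\partial_t+u\cdot\nabla_x-Ju\cdot\nabla_u
$$

is divergence free. The flow of $-L$ is

$$
\Phi_\lambda(t,x,u)=\Big(t-\gamma\lambda,\ x-\int_0^\lambda e^{sJ}u\,ds,\ e^{\lambda J}u\Big),
$$

and it preserves $|u|$.

Let $\kappa(u)\ge\nu_0>0$ be smooth, polynomially bounded together with its derivatives, and such that $L\kappa=0$. For $r\ge0$, each $u$-derivative of $e^{-r\kappa}$ is a sum of terms $r^je^{-r\kappa}$ times products of derivatives of $\kappa$. Hence

$$
|\partial_u^\beta e^{-r\kappa}|\le C_\beta\langle u\rangle^{M_\beta}e^{-r\nu_0/2}\qquad(r\ge0). \tag{6}
$$

We write $C_S$ for a continuous seminorm of $S\in\mathcal S$. It may depend on $\alpha,\beta,N$, but not on $\varepsilon,\lambda,y$.

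**Lemma 1.** *For $S\in\mathcal S$ and $\varepsilon\ge0$, the function*

$$
g_\varepsilon=\int_0^\infty e^{-\varepsilon\lambda\kappa}\,S\circ\Phi_\lambda\,d\lambda \tag{7}
$$

*is a smooth solution of $(L+\varepsilon\kappa)g_\varepsilon=S$, and*

$$
|\partial_{t,x}^\alpha\partial_u^\beta g_\varepsilon|\le C_S(1+t_+)^{|\beta|}\langle u\rangle^{-N}. \tag{8}
$$

*We have $g_\varepsilon\to g_0$ pointwise as $\varepsilon\to0^+$, and $g_0\to0$ uniformly as $t\to-\infty$. For $\varepsilon>0$, the function $g_\varepsilon$ lies in $\mathcal S$ and is the only solution in $\mathcal S'$.*

*Proof.* Derivatives in $(t,x)$ commute with composition by $\Phi_\lambda$. Each $u$-derivative of $\Phi_\lambda$ of positive order is $O(1+|\lambda|)$, uniformly in $y$. Also $\langle u\rangle\le\langle\Phi_\lambda y\rangle$. The chain rule and (6) therefore give, for $\varepsilon,\lambda\ge0$ and every $N$,

$$
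\big|\partial_{t,x}^\alpha\partial_u^\beta\big(e^{-\varepsilon\lambda\kappa}S\circ\Phi_{\pm\lambda}\big)(y)\big|\le C_S\,e^{-\varepsilon\lambda\nu_0/2}(1+\lambda)^{|\beta|}\langle\Phi_{\pm\lambda}y\rangle^{-N}. \tag{9}
$$

*Uniform bounds.* Let $s=t-\gamma\lambda$ be the time coordinate of $\Phi_\lambda y$. Since $\gamma\ge1$,

$$
1+\lambda\le 1+t-s\le(1+t_+)(1+|s|).
$$

Using (9) with $N+|\beta|+2$ in place of $N$, we bound the differentiated integrand of (7) by

$$
C_S(1+t_+)^{|\beta|}\langle u\rangle^{-N}(1+|s|)^{-2}.
$$

This is $O((1+\lambda)^{-2})$, uniformly in $\varepsilon$ and locally uniformly in $y$. By dominated convergence, $g_\varepsilon$ is smooth and tends pointwise to $g_0$. The inequality

$$
\int_0^\infty(1+|t-\gamma\lambda|)^{-2}d\lambda\le\int_{-\infty}^t(1+|s|)^{-2}ds\le2
$$

gives (8) and the limit as $t\to-\infty$.

*The equation.* Since $L\kappa=0$ and $\Phi_\lambda$ is the flow of $-L$, the operator $L+\varepsilon\kappa$ acts on the integrand of (7) as $-\partial_\lambda$. Integrating in $\lambda$ gives $(L+\varepsilon\kappa)g_\varepsilon=S$.

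*Rapid decay.* We have $|y-\Phi_{\pm\lambda}y|\le2(1+\lambda)\langle u\rangle$, so $\langle y\rangle\le3(1+\lambda)\langle\Phi_{\pm\lambda}y\rangle$. Thus (9) is at most

$$
C_S\,e^{-\varepsilon\lambda\nu_0/2}(1+\lambda)^{|\beta|+N}\langle y\rangle^{-N}.
$$

For $\varepsilon>0$ this is integrable in $\lambda$, so $g_\varepsilon\in\mathcal S$.

*Uniqueness.* For $\varepsilon>0$, the last two steps with $\Phi_{-\lambda}$ in place of $\Phi_\lambda$ show that $-L+\varepsilon\kappa$ maps $\mathcal S$ onto $\mathcal S$. This operator is the transpose of $L+\varepsilon\kappa$, which is therefore injective on $\mathcal S'$. ∎

**Proof of (i) and (ii) for both models.** Multiplication by $\langle u\rangle$ is an automorphism of $\mathcal S$ and of $\mathcal S'$. It turns (1) into $(L+\varepsilon\kappa)g_\varepsilon=S$, with

$$
Ju=\Omega\,e_3\times u,\qquad\kappa=\gamma\nu,\qquad S=-\frac qm\big(\gamma\partial_tE-u\times(\nabla\times E)\big)\cdot\nabla F. \tag{10}
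$$

Equation (4) already has this form, with $\gamma=\kappa=1$, $J=0$ and $S=-\frac qmEF'$. In both cases $E\mapsto S$ is linear and continuous between Schwartz spaces.

Lemma 1 gives (i), since moments in $u$ of a Schwartz function are Schwartz. It also gives the stated properties of $g_0$, whose formula (7) does not involve $\nu$. By (8) and dominated convergence, $g_\varepsilon$ and its moments converge pointwise and boundedly, hence in $\mathcal S'$. Finally, (8) with $\beta=0$ bounds each derivative of the limiting moment by a seminorm of $E$. ∎

## 3. Two uses of one vector field

In this section and the next, $u\in\mathbb R^3$, $\gamma=\langle u\rangle$ and $v=u/\gamma$. Put

$$
a=\omega\gamma-k_3u_3,\qquad Y=(au-k_3e_3)\cdot\nabla_u,\qquad Y^t\phi=-\nabla_u\cdot\big((au-k_3e_3)\phi\big).
$$

Geometrically, $Y$ is the gradient of $a$ on the mass hyperboloid.

We have $\nabla_u a=\omega v-k_3e_3$ and $u\cdot\nabla_u a=a-\omega/\gamma$. Hence

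$$
Ya=a\Big(a-\frac\omega\gamma\Big)-k_3\Big(\frac{\omega u_3}\gamma-k_3\Big)=a^2-\omega^2+k_3^2 .
$$

The same two formulas give $au-k_3e_3=\nabla_u a+(u\cdot\nabla_u a)u$, so that also $Ya=|\nabla_u a|^2+(u\cdot\nabla_u a)^2$. Therefore

$$
Ya=a^2-\mu\ \ge\ |\omega v-k_3e_3|^2. \tag{11}
$$

For $\phi\in\mathcal S(\mathbb R^3)$, set $\|\phi\|=\max_{|\beta|\le2}\sup_u\gamma^9|\partial^\beta\phi|$.

**Lemma 2 (decay).** *There is an absolute constant $C$ such that, for $\lambda\ge0$ and $\rho>0$,*

$$
\Big|\int e^{i\lambda a}\phi\,du\Big|\le C(1+\lambda\rho)^{-3/2}\|\phi\|.
$$

*Proof.* Since $a$ is linear in $(\omega,k_3)$, we may rescale $\lambda$ and assume $\rho=1$. Let

$$
h=\big(1+\lambda(a^2-\mu)\big)^{-1}.
$$

By (11),

$$
0<h\le1,\qquad e^{i\lambda a}=h\,(1-iY)e^{i\lambda a},\qquad Yh=-2ah(1-h).
$$

Integration by parts shows that the integral is unchanged when $\phi$ is replaced by $T\phi=(1-iY^t)(h\phi)$. For $j\ge1$, the formula for $Yh$ gives

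$$
T(h^{j-1}\phi)=h^j\,(1-iY^t-2ija)\phi+h^{j+1}\,2ija\,\phi .
$$

The function $a$ and the coefficients of $Y^t$ are independent of $\lambda$, and they and their first derivatives are $O(\gamma^2)$. Applying the last formula twice, and using $h\le1$, we obtain

$$
|T^2\phi|\le Ch^2\gamma^4\max_{|\beta|\le2}|\partial^\beta\phi|\le Ch^2\gamma^{-5}\|\phi\|.
$$

The map $u\mapsto v$ is a diffeomorphism onto the unit ball, with $dv=\gamma^{-5}du$. By the inequality in (11),

$$
\Big|\int e^{i\lambda a}\phi\,du\Big|\le C\|\phi\|\int_{|v|<1}\frac{dv}{(1+\lambda|\omega v-k_3e_3|^2)^2}.
$$

The last integral is at most $4\pi/3$. If $|\omega|\ge1/2$ and $\lambda>0$, the substitution $\xi=\sqrt\lambda\,(\omega v-k_3e_3)$ also bounds it by $8\lambda^{-3/2}\int_{\mathbb R^3}\langle\xi\rangle^{-4}d\xi$. If $|\omega|<1/2$, then $|\omega v-k_3e_3|\ge(\sqrt3-1)/2>1/3$, and the integrand is at most $(1+\lambda/9)^{-2}$. ∎

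An *amplitude* on an open set $U\subset\{\rho>0\}$ is a smooth function $\phi(\theta,u)$ on $U\times\mathbb R^3$ that, together with each of its derivatives, is $O(\gamma^{-N})$ for every $N$, locally uniformly in $\theta$. For $\operatorname{Im}z<0$, define

$$
R_z\phi(\theta)=\int\frac{\phi(\theta,u)}{a-z}\,du .
$$

Write $\partial_j=\partial/\partial\theta_j$. The next lemma says that a derivative of such an integral is another integral of the same kind.

**Lemma 3 (differentiation).** *With an absolute constant $C$,*

$$
|R_z\phi(\theta)|\le C\|\phi(\theta,\cdot)\|/\rho. \tag{12}
$$

*If $\mu\ne z^2$ on $U$, then*

$$
\partial_jR_z\phi=R_zD_{z,j}\phi,\qquad\text{where}\quad D_{z,j}\phi=\partial_j\phi+\frac{(Y^t+a+z)(\phi\,\partial_ja)}{z^2-\mu}, \tag{13}
$$

*and $D_{z,j}\phi$ is again an amplitude on $U$.*

*Proof.* For (12), insert $(a-z)^{-1}=-i\int_0^\infty e^{i\lambda(a-z)}d\lambda$. Then use Fubini's theorem, $|e^{-i\lambda z}|\le1$, Lemma 2 and $\int_0^\infty(1+\lambda\rho)^{-3/2}d\lambda=2/\rho$.

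Since $|a-z|\ge|\operatorname{Im}z|$, we may differentiate under the integral:

$$
\partial_jR_z\phi=R_z\partial_j\phi-\int\frac{\phi\,\partial_ja}{(a-z)^2}\,du .
$$

By (11),

$$
(Y+a+z)\frac1{a-z}=\frac{-(a^2-\mu)+(a^2-z^2)}{(a-z)^2}=-\frac{z^2-\mu}{(a-z)^2}.
$$

Use this to replace the double pole, and integrate by parts. This gives (13). The coefficients of $D_{z,j}$ and their derivatives grow at most polynomially in $u$, so $D_{z,j}\phi$ is an amplitude. ∎

## 4. The symbol: proof of Theorem A (iii) and (iv)

The operator is a finite sum over species, so we treat one species. Lemmas 2 and 3 are applied to matrices entry by entry.

**The formula.** The source in (10) has Fourier transform $\hat S=\frac{iq}m\,Q\cdot\hat E$ in $(t,x)$, where

$$
Q(\theta,u)=(\omega\gamma-k\cdot u)\nabla F+(k\cdot\nabla F)\,u .
$$

The matrix $e^{\lambda J}$ is the rotation about $e_3$ through the angle $\Omega\lambda$. Thus

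$$
\int_0^\lambda e^{sJ}u\,ds=\lambda u_3e_3+P_\lambda u,\qquad P_\lambda u=\Omega^{-1}(e^{\lambda J}u-u)\times e_3 .
$$

For $\varepsilon>0$, take the Fourier transform of (7), multiply by $qm^3v$ and integrate in $u$. The rapid decay bound in the proof of Lemma 1 justifies Fubini's theorem. We obtain $\widehat{\varsigma_\varepsilon E}=\hat\varsigma_\varepsilon\hat E$, with the continuous symbol

$$
\hat\varsigma_\varepsilon(\theta)=\int_0^\infty\Big(\int e^{i\lambda a}\,e^{-\varepsilon\lambda\kappa}\,b(\lambda,\theta,u)\,du\Big)d\lambda, \tag{14}
$$

where

$$
b(\lambda,\theta,u)=iq^2m^2\,e^{-ik\cdot P_\lambda u}\;v\,Q(\theta,e^{\lambda J}u)^{\mathsf T}.
$$

The matrix $b$ is smooth and has period $2\pi/|\Omega|$ in $\lambda$. It and all its derivatives decay rapidly in $u$, uniformly in $\lambda$ and locally uniformly in $\theta$.

**Proof of (iii).** The function $Q$ is linear in $\theta$ with Schwartz coefficients. Each $u$-derivative of $e^{-ik\cdot P_\lambda u}$ produces a factor $O(|k|)$. Together with (6), this gives

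$$
\|e^{-\varepsilon\lambda\kappa}\,b(\lambda,\theta,\cdot)\|\le C|\theta|\langle k\rangle^2\qquad(\varepsilon,\lambda\ge0).
$$

The inner integral in (14) is continuous in $(\varepsilon,\lambda,\theta)$. By Lemma 2 it is bounded by

$$
C|\theta|\langle k\rangle^2(1+\lambda\rho)^{-3/2}.
$$

So, for $\rho>0$, formula (14) also makes sense at $\varepsilon=0$. It defines $\hat\varsigma_0$, which does not involve $\nu$. Integrating the bound gives (3). By dominated convergence, $\hat\varsigma_\varepsilon(\theta)$ is jointly continuous on $\{\varepsilon\ge0,\ \rho>0\}$. This proves the continuity of $\hat\varsigma_0$ and the locally uniform convergence.

The function $1/\rho$ is locally integrable in the $(\omega,k_3)$-plane. Hence (3) and dominated convergence give $\hat\varsigma_\varepsilon\hat E\to\hat\varsigma_0\hat E$ in $L^1(\mathbb R^4)$. By (ii), the same functions converge in $\mathcal S'$ to $\widehat{\varsigma_0E}$. The two limits agree. ∎

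**Proof of (iv).** Since $\hat\varsigma_0$ does not depend on $\nu$, we take $\kappa=1$. Let $U$ be a bounded open ball on which

$$
|\mu-n^2\Omega^2|\ge2\delta>0\qquad\text{for all }n\in\mathbb Z .
$$

Every point of the set in (iv) lies in such a ball. The case $n=0$ gives $\rho^2\ge2\delta$ on $U$.

Expand $b=\sum_n b_n(\theta,u)e^{-in\Omega\lambda}$ in a Fourier series. Integration by parts in $\lambda$ in the formula for the coefficients gives

$$
|\partial_{\theta,u}^\beta b_n|\le C_{\beta N}\langle n\rangle^{-N}\gamma^{-N}\quad\text{on }U\times\mathbb R^3,\quad\text{for all }\beta,N. \tag{15}
$$

For $0<\varepsilon\le\sqrt\delta$, put $z_n=n\Omega-i\varepsilon$. Integrating (14) term by term in $\lambda$ gives

$$
\hat\varsigma_\varepsilon=i\sum_nR_{z_n}b_n .
$$

On $U$ we have $|z_n^2-\mu|\ge|n^2\Omega^2-\varepsilon^2-\mu|\ge\delta$. So the coefficients of $D_{z_n,j}$, and each of their derivatives, are $O(\langle n\rangle\gamma^3)$ on $U\times\mathbb R^3$, uniformly in $\varepsilon$. By (13), (12) and (15),

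$$
|\partial_{j_1}\cdots\partial_{j_l}R_{z_n}b_n|=|R_{z_n}D_{z_n,j_1}\cdots D_{z_n,j_l}b_n|\le C_l\langle n\rangle^{-2}\quad\text{on }U,
$$

with $C_l$ independent of $n$ and $\varepsilon$. Summing over $n$, we see that each derivative of $\hat\varsigma_\varepsilon$ is bounded on $U$, uniformly in $\varepsilon$. By the Arzelà–Ascoli theorem, the limit $\hat\varsigma_0$ is smooth on $U$. ∎

This completes the proof of Theorem A.

## 5. The symbol in Theorem B

Parts (i) and (ii) were proved in Section 2. Let $\hat G(\eta)=\int e^{-i\eta u}G(u)\,du$. For $\varepsilon>0$, taking the Fourier transform of (7) gives $\widehat{\sigma_\varepsilon E}=\hat\sigma_\varepsilon\hat E$, where

$$
\hat\sigma_\varepsilon(\omega,k)=-\frac{q^2}m\int_0^\infty e^{(i\omega-\varepsilon)\lambda}\,\hat G(k\lambda)\,d\lambda=-\frac{iq^2}m\int\frac{G(u)\,du}{\omega-ku+i\varepsilon}.
$$

Let $k\ne0$. Since $\hat G\in\mathcal S$, the $\lambda$-integral converges as $\varepsilon\to0^+$ to its value at $\varepsilon=0$, and that value is smooth in $(\omega,k)$. The integral is bounded by $\|\hat G\|_{L^1}/|k|$. After one integration by parts, it is also bounded by $(|\hat G(0)|+\|\hat G'\|_{L^1})/|\omega|$.

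Hence $|\hat\sigma_\varepsilon|\le C/|(\omega,k)|$, which is locally integrable on $\mathbb R^2$. Dominated convergence gives $\widehat{\sigma_0E}=\hat\sigma_0\hat E$, as in Section 4.

To obtain (5), substitute $r=\omega-ku$ in the $u$-integral and use the Sokhotski–Plemelj formula

$$
\frac1{r+i\varepsilon}\to\mathrm{p.v.}\frac1r-i\pi\delta_0\quad\text{in }\mathcal S'(\mathbb R).
$$

This formula is the derivative of the limit $\log(r+i\varepsilon)\to\log|r|+i\pi\mathbf 1_{r<0}$, which holds in $\mathcal S'$ by dominated convergence. ∎

## 6. Momentum derivatives need not be bounded

We show that the time factor in (2) cannot be dropped. In the one-dimensional model, (7) gives

$$
H(t,x,u):=g_0(t,x+ut,u)=-\frac qmF'(u)\int_{-\infty}^tE(s,x+us)\,ds .
$$

The function $\partial_uH$ is bounded, and

$$
(\partial_ug_0)(t,x+ut,u)=\partial_uH-t\,\partial_xH .
$$

Take $E=\partial_te^{-t^2-x^2}$. Then

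$$
\int_{\mathbb R}\partial_xE(s,us)\,ds=4u\int_{\mathbb R}s^2e^{-(1+u^2)s^2}ds .
$$

Wherever $uF'(u)\ne0$, the function $\partial_xH(t,0,u)$ therefore has a nonzero limit as $t\to+\infty$. So $(\partial_ug_0)(t,ut,u)$ grows linearly in $t$.

In the magnetized model, take $F$ proportional to $e^{-|u|^2}$ and $E=e^{-t^2-|x|^2}e_3$. The set $x_1=x_2=u_1=u_2=0$ is invariant under the flow. On it, $v$ and $\nabla F$ are parallel to $e_3$, and (1) with $\varepsilon=0$ becomes

$$
(\partial_t+v_3\partial_{x_3})g_0=-\frac qm\big(\partial_te^{-t^2-x_3^2}\big)\,\partial_{u_3}F .
$$

Since $dv_3/du_3>0$, the same computation shows that $\partial_{u_3}g_0$ is unbounded.

This is the usual filamentation of phase space. The argument for global boundedness in [LM, Proposition C.2] uses a constant that depends on $t$. The current is unaffected, because its regularity requires only derivatives in $(t,x)$.
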